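\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ind}{ind}

\title{A direct proof of the degree formula for $A$-discriminant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Matsui--Takeuchi formula for the codimension and the degree of an arbitrary $A$-discriminant variety. The conormal variety of a toric variety is an integral combination of complete intersections, one for each face. A positivity argument identifies the coefficients with signed Euler obstructions, and B\'ezout's theorem gives the formula. No Euler characteristics, constructible sheaves or Chern classes of singular varieties are used.
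\end{abstract}

\section{Introduction}\label{sec:1}

Many classical discriminants are equations of varieties dual to toric varieties. Gelfand-Kapranov-Zelevinsky \cite{GKZ} developed this point of view and, for smooth toric varieties, expressed the degree of the discriminant by volumes of faces of a polytope. Matsui-Takeuchi \cite{MT} extended their formula to all projective toric varieties, normal or not, and to dual varieties of any codimension. The purpose of this paper is to give a simpler proof of this extension.

Let $A\subset\ZZ^n$ be a set of $m+1$ points whose convex hull $P$ has dimension $n$. Let $X_A\subset\PP^m$ be the closure of the image of $(\CC^*)^n\ni t\mapsto[t^a]_{a\in A}$. Its dual variety $X_A^*\subset(\PP^m)^*$ is the $A$-discriminant variety. To each non-empty face $\Delta\prec P$, including $P$ itself, corresponds a torus orbit $T_\Delta\subset X_A$. We write $\Eu(\Delta)$ for the Euler obstruction of $X_A$ at a point of $T_\Delta$. We write $\Vol_\ZZ(\Delta)$ for the volume of $\Delta$, normalized so that a basic simplex of the affine lattice generated by $A\cap\Delta$ has volume $1$.

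\begin{theorem}[{\cite[Theorem 1.1]{MT}}]\label{thm:main}
Define integers $\delta_1,\dots,\delta_m$ by
\begin{equation}
\delta_i:=\sum_{\Delta\prec P}(-1)^{\codim\Delta}\left\{\binom{\dim\Delta-1}{i}+(-1)^{i-1}(i+1)\right\}\Vol_\ZZ(\Delta)\Eu(\Delta),
\end{equation}
where $\binom{-1}{i}=(-1)^i$. If $X_A^*\neq\emptyset$, then
\begin{equation}
r:=\codim X_A^*=\min\{i\mid\delta_i\neq0\},\qquad \deg X_A^*=\delta_r.
\end{equation}
If $X_A^*=\emptyset$, that is, if $X_A=\PP^m$, then all $\delta_i$ vanish.
\end{theorem}

The proof in \cite{MT} rests on Ernstr\"om's Pl\"ucker formula for singular varieties \cite{Ern} and on Khovanskii's formula for Euler characteristics of complete intersections in tori. Helmer-Sturmfels \cite{HS} obtained all polar degrees of $X_A$ along similar lines. The shortest earlier proof known to us is that of Piene \cite{Pie}, which also gives all polar degrees. It relies on MacPherson's Chern classes, on their computation for toric varieties by Ehlers and Barthel-Brasselet-Fieseler \cite{BBF}, and on Piene's relation between polar classes and Chern-Mather classes. In each approach, a substantial theorem is quoted to pass from the local numbers $\Eu(\Delta)$ to global degrees.

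We make this passage directly from the definition of the Euler obstruction. Over each orbit closure, the bilinear equations $\sum_a x_a\xi_a\,(a,1)=0$ cut out a complete intersection $Z_\Delta$ whose components are conormal varieties of orbit closures. By triangularity, the conormal variety of $X_A$ is an integral combination of the $Z_\Delta$. To find the coefficients we substitute $\xi=\bar x-\bar p$. When $p$ lies in a smaller orbit, one of the equations becomes a sum of squares, and so a local intersection number vanishes. This is all that is needed to identify the coefficients with $\pm\Eu(\Delta)$; the multiplicities of $Z_\Delta$ along the smaller orbits need not be computed. Besides basic properties of intersection numbers, we use only the biduality theorem and the classical description of the orbits and the degree of $X_A$.

Several ingredients are borrowed. The equations of $Z_\Delta$ are those of the principal $A$-determinant, and its decomposition into conormal varieties underlies the prime factorization theorem \cite[Chapter 10, Theorem 1.2]{GKZ}. A triangular inversion over the faces also occurs in \cite{Pie}. The two lemmas of Section \ref{sec:2} are known, and we include their short proofs. What we believe to be new is the proof of Proposition \ref{prp:key} and the resulting route to Theorem \ref{thm:main}, which is completed in Section \ref{sec:3}. Section \ref{sec:4} is a supplement, in which the same cycles give the combinatorial recursion of \cite{MT} for the numbers $\Eu(\Delta)$.

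\section{Preliminary notions and lemmas}\label{sec:2}

In this section, we fix conventions on intersection numbers and recall how Euler obstructions and dual varieties are read from conormal varieties. Varieties are irreducible and defined over $\CC$.

Let $W$ be a variety of dimension $k$, and $f$ a regular section of a vector bundle $E$ of rank $e$ whose zero set has pure codimension $e$. The zero cycle $Z(f)$ is the sum of the components of $f^{-1}(0)$, each weighted by the Samuel multiplicity of the ideal of $f$ along it. It represents $c_e(E)\cap[W]$ (see \cite[Sections 7.1 and 14.1]{Ful}).

Next let $\Omega\subset W$ be open in the classical topology. Let $s$ be a continuous section, with compact zero set, of an oriented real vector bundle of rank $2k$ on $\Omega$. Its algebraic number of zeros $\ind(s;\Omega)\in\ZZ$ is obtained by pulling back the Thom class by $s$ and evaluating it on the fundamental class of $\Omega$. We extend $\ind$ linearly to cycles. It has the following standard properties.
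\begin{enumerate}
\item It depends only on $s$ near its zeros, vanishes if there are none, and is constant in a homotopy whose zeros stay in a compact set.
\item It is unchanged under pull-back by a proper birational morphism.
\item Let $f$ be as above, and $s$ a section of an oriented real bundle of rank $2(k-e)$ on $\Omega$ such that $\{f=s=0\}$ is compact. Then
\[
\ind((f,s);\Omega)=\ind(s;Z(f)\cap\Omega).
\]
\end{enumerate}
Property (iii) holds because Thom classes are multiplicative and $Z(f)$ is the cap product of $[W]$ with the pull-back by $f$ of the Thom class of $E$ (see \cite[Sections 19.1 and 19.2]{Ful}).

Let $V=\CC^{m+1}$ have coordinates $x_a$, and let $\xi_a$ be the dual coordinates on $V^*$. Set $U:=V\setminus\{0\}$ and let $Y\subset U$ be a closed subvariety of dimension $d$. The Nash blow-up $\nu\colon\widetilde Y\to Y$ is the closure of $\{(x,T_xY)\mid x\in Y_{\rm reg}\}$ in $Y\times{\rm Gr}(d,V)$. It carries the tautological bundle $\tau\subset\widetilde Y\times V$.

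\begin{definition}[{\cite[Section 3]{Mac}}]\label{dfn:eu}
Let $B\subset U$ be a sufficiently small open ball with center $p$. The differential of $\|x-p\|^2$ defines a section of the real dual of $\tau$, whose zero set in $\nu^{-1}(B)$ is $\nu^{-1}(p)$. The Euler obstruction $\Eu_Y(p)$ is its algebraic number of zeros in $\nu^{-1}(B)$.
\end{definition}

This is MacPherson's original definition; the inductive one recalled in \cite{MT} describes the same function \cite{BDK}. The number $\Eu_Y(p)$ depends only on the germ $(Y,p)$ and is unchanged by taking a product with a smooth germ. It is $1$ at smooth points and $0$ outside $Y$.

Let $\Lambda_Y\subset U\times V^*$ be the closure of the conormal bundle of $Y_{\rm reg}$, so that $\dim\Lambda_Y=m+1$. Define
\begin{equation}
s_p\colon U\times V^*\longrightarrow V^*,\qquad s_p(x,\xi):=\xi-(\bar x-\bar p),
\end{equation}
where $\bar x-\bar p$ is the covector with coordinates $\bar x_a-\bar p_a$. The next lemma is the well-known microlocal description of the Euler obstruction (see \cite{Kas}, \cite{Sab} and \cite{Sch}).

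\begin{lemma}\label{lem:eu}
For small $B$, the only possible zero of $s_p$ on $\Lambda_Y\cap(B\times V^*)$ is $(p,0)$, and
\begin{equation}
I_p(\Lambda_Y):=\ind\bigl(s_p;\Lambda_Y\cap(B\times V^*)\bigr)=(-1)^d\Eu_Y(p).
\end{equation}
\end{lemma}

\begin{proof}
Use the Hermitian metric to split $\widetilde Y\times V^*\simeq\tau^\perp\oplus\tau^*$, where $\tau^\perp$ is the annihilator of $\tau$, and write $\bar x-\bar p=(\sigma',\sigma'')$ accordingly. The real part of $\sigma''$ is half the section of Definition \ref{dfn:eu}. Taking real parts identifies $\tau^*$ with the real dual of $\tau$ and changes the orientation by $(-1)^d$. Hence $\ind(\sigma'';\nu^{-1}(B))=(-1)^d\Eu_Y(p)$. Rotating by $e^{i\theta}$, we see that the same holds for $-\sigma''$.

The total space of $\tau^\perp$ maps properly and birationally onto $\Lambda_Y$, and $s_p$ pulls back to $(\xi-\sigma',-\sigma'')$. Over $B$ the section $\sigma''$ vanishes only on $\nu^{-1}(p)$, where $\sigma'$ vanishes too. So all the sections $(\xi-t\sigma',-\sigma'')$, $0\le t\le1$, have the same compact zero set $\nu^{-1}(p)\times\{0\}$. At $t=0$ the first component is the tautological section $\xi$, whose zero cycle is the zero section $[\widetilde Y]$. Now (i)--(iii) give $I_p(\Lambda_Y)=\ind(-\sigma'';\nu^{-1}(B))$.
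\end{proof}

We extend $I_p$ linearly to integral combinations of conormal varieties.

Suppose now that $Y$ is the punctured cone over a variety $X\subset\PP^m$. The quotient of $\Lambda_Y\cap\{\xi\ne0\}$ by the scalings of $x$ and $\xi$ is the projective conormal variety $C_X\subset\PP^m\times(\PP^m)^*$, whose second projection is $X^*$. It is empty if $X=\PP^m$ and has dimension $m-1$ otherwise. Denoting by $h$ and $\check h$ the hyperplane classes of the two factors, we define the polar degrees of $X$ by
\begin{equation}
\gamma_j:=\deg\bigl(h^{j-1}\check h^{m-j}\cap[C_X]\bigr)\qquad(1\le j\le m).
\end{equation}

\begin{lemma}[see \cite{Hol}]\label{lem:dual}
If $X\ne\PP^m$ and $r=\codim X^*$, then $\gamma_j=0$ for $j<r$ and $\gamma_r=\deg X^*$.
\end{lemma}

\begin{proof}
Note that $1\le r\le m$. For $j<r$, a general linear subspace of codimension $m-j$ misses $X^*$, so $\gamma_j=0$. By the biduality theorem $C_X=C_{X^*}$ \cite[Chapter 1, Theorem 1.1]{GKZ}, the fiber of $C_X$ over a smooth point of $X^*$ is a linear space of dimension $r-1$. Thus $h^{r-1}\cap[C_X]$ pushes forward to $[X^*]$, and $\gamma_r=\deg X^*$.
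\end{proof}

\section{Conormal cycles and degrees of $A$-discriminant varieties}\label{sec:3}

In this section, we express the conormal variety of $X_A$ by complete intersections and deduce Theorem \ref{thm:main}.

From now on we identify $a\in A$ with $(a,1)\in\ZZ^{n+1}$ and index the coordinates of $V$ by $A$. The torus $(\CC^*)^{n+1}$ acts on $V$ by $t\cdot x=(t^ax_a)_{a\in A}$. For $\Delta\prec P$, let $O_\Delta$ be the orbit of the vector with coordinates $1$ on $A\cap\Delta$ and $0$ elsewhere. It is the punctured cone over $T_\Delta$. Let $Y_\Delta$ be its closure in $U$, and set $\Lambda_\Delta:=\Lambda_{Y_\Delta}$. By \cite[Chapter 5, Proposition 1.9 and Chapter 6, Theorem 2.3]{GKZ} we have
\begin{equation}\label{eq:toric}
Y_\Delta=\bigsqcup_{\Gamma\prec\Delta}O_\Gamma,\qquad \dim Y_\Delta=\dim\Delta+1,\qquad\deg\overline{T_\Delta}=\Vol_\ZZ(\Delta).
\end{equation}

Let $L_\Delta\subset\CC^{n+1}$ be the linear span of $A\cap\Delta$, which also has dimension $\dim\Delta+1$. Consider the moment map
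\begin{equation}
\mu_\Delta\colon Y_\Delta\times V^*\longrightarrow L_\Delta,\qquad\mu_\Delta(x,\xi):=\sum_{a\in A\cap\Delta}x_a\xi_a\,a.
\end{equation}
The tangent space to the orbit through $x\in Y_\Delta$ consists of the vectors $(\ell(a)x_a)_{a\in A}$, where $\ell$ is a linear form on $\CC^{n+1}$. The value of $\xi$ on such a vector is $\ell(\mu_\Delta(x,\xi))$. Therefore $\mu_\Delta^{-1}(0)$ is the union of the conormal bundles of the orbits $O_\Gamma$, $\Gamma\prec\Delta$. Each of them has dimension $m+1$, that is, codimension $\dim L_\Delta$ in $Y_\Delta\times V^*$. So the zero cycle is defined and has the form
\begin{equation}\label{eq:Z}
Z_\Delta:=Z(\mu_\Delta)=\sum_{\Gamma\prec\Delta}e(\Delta,\Gamma)\,[\Lambda_\Gamma],\qquad e(\Delta,\Gamma)\in\ZZ.
\end{equation}
For $x\in O_\Delta$ the linear map $\xi\mapsto\mu_\Delta(x,\xi)$ is surjective. Hence $\mu_\Delta$ is a submersion on $O_\Delta\times V^*$, and $e(\Delta,\Delta)=1$.

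\begin{proposition}\label{prp:key}
We have $I_p(Z_\Delta)=(-1)^{\dim\Delta+1}$ for $p\in O_\Delta$, and $I_p(Z_\Delta)=0$ for all other $p\in U$.
\end{proposition}

\begin{proof}
The case $p\notin Y_\Delta$ is trivial. If $p\in O_\Delta$, then $Y_\Delta$ is smooth at $p$ and $Z_\Delta=[\Lambda_\Delta]$ over a neighborhood of $p$, so Lemma \ref{lem:eu} applies.

Suppose that $p\in O_\Gamma$ for a proper face $\Gamma$ of $\Delta$. Set $A':=(A\cap\Delta)\setminus\Gamma$ and pick $b\in A'$. Choose a linear form $\ell$ with real coefficients which is zero on $A\cap\Gamma$ and positive on $A'$. On $\Omega:=(Y_\Delta\cap B)\times V^*$ consider the homotopy
\[
F_t:=(\mu_\Delta+tb,\ s_p)\colon\Omega\longrightarrow L_\Delta\oplus V^*\qquad(0\le t\le1).
\]
Where $s_p$ vanishes we have $\xi_a=\bar x_a$ for $a\in A'$, since $p_a=0$. At such points
\begin{equation}
\ell(\mu_\Delta+tb)=\sum_{a\in A'}\ell(a)|x_a|^2+t\,\ell(b).
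\end{equation}
This is positive for $t>0$, so $F_t$ has no zeros for $t>0$. By Lemma \ref{lem:eu} the only zero of $F_0$ is $(p,0)$. Properties (iii) and (i) now give
\[
I_p(Z_\Delta)=\ind(F_0;\Omega)=\ind(F_1;\Omega)=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cycle}
The following identity of cycles holds in $U\times V^*$:
\begin{equation}\label{eq:cycle}
[\Lambda_P]=\sum_{\Delta\prec P}(-1)^{\codim\Delta}\Eu(\Delta)\,Z_\Delta.
\end{equation}
\end{theorem}

\begin{proof}
The system \eqref{eq:Z} is triangular with ones on the diagonal, so $[\Lambda_P]=\sum_\Delta\lambda_\Delta Z_\Delta$ for some integers $\lambda_\Delta$. Apply $I_p$ with $p\in O_\Delta$. By Lemma \ref{lem:eu} and Proposition \ref{prp:key},
\[
(-1)^{n+1}\Eu_{Y_P}(p)=(-1)^{\dim\Delta+1}\lambda_\Delta.
\]
Since $Y_P\to X_A$ is a locally trivial $\CC^*$-bundle, $\Eu_{Y_P}(p)=\Eu(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
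Remove $\{\xi=0\}$ and divide by the scalings of $x$ and $\xi$. The quotient map is a locally trivial $(\CC^*)^2$-bundle, so \eqref{eq:cycle} descends to $\PP^m\times(\PP^m)^*$. There $\Lambda_P$ becomes $C_{X_A}$, and $Z_\Delta$ becomes the proper intersection of $\overline{T_\Delta}\times(\PP^m)^*$ with $\dim\Delta+1$ divisors of class $h+\check h$. By B\'ezout's theorem and \eqref{eq:toric}, the class of $C_{X_A}$ is
\[
\sum_{\Delta\prec P}(-1)^{\codim\Delta}\Vol_\ZZ(\Delta)\Eu(\Delta)\,h^{m-\dim\Delta}(h+\check h)^{\dim\Delta+1}.
\]
Hence the polar degrees of $X_A$ are
\begin{equation}\label{eq:polar}
\gamma_j=\sum_{\Delta\prec P}(-1)^{\codim\Delta}\binom{\dim\Delta+1}{j}\Vol_\ZZ(\Delta)\Eu(\Delta)\qquad(1\le j\le m).
\end{equation}
For every $d\ge0$ the binomial series gives
\[
\frac{(1+t)^{d+1}-1}{(1+t)^2}=\sum_{i\ge1}\left\{\binom{d-1}{i}+(-1)^{i-1}(i+1)\right\}t^i.
\]
Taking $d=\dim\Delta$ and comparing \eqref{eq:polar} with the definition of $\delta_i$, we obtain
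\begin{equation}
\sum_{i=1}^m\delta_it^i\equiv(1+t)^{-2}\sum_{j=1}^m\gamma_jt^j\pmod{t^{m+1}}.
\end{equation}
If $X_A=\PP^m$, all $\gamma_j$ and hence all $\delta_i$ vanish. Otherwise, by Lemma \ref{lem:dual}, the lowest non-zero term of the right-hand side is $(\deg X_A^*)\,t^r$ with $r=\codim X_A^*$. This is the assertion.
\end{proof}

\begin{remark}
Formula \eqref{eq:polar} is the formula for polar degrees found in \cite{HS} and \cite{Pie}. In the language of sheaves, Proposition \ref{prp:key} says that $Z_\Delta$ is, up to sign, the characteristic cycle of the constant sheaf on $O_\Delta$ extended by zero. As a statement this is known in substance; see \cite[Chapter 10, Theorem 2.11]{GKZ} and \cite[Section 5]{MT}, and \cite{Gin} for general open embeddings. None of these results was used above.
\end{remark}

\section{Euler obstructions and multiplicities of toric varieties}\label{sec:4}

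In this section, which is not needed for Theorem \ref{thm:main}, we determine the integers $e(\Delta,\Gamma)$ and recover the recursion of \cite[Section 4.3]{MT}.

We use reductions of ideals \cite{NR}. In a Noetherian local ring with maximal ideal $\mathfrak m$, an ideal $J\subset I$ is a reduction of $I$ if $JI^k=I^{k+1}$ for some $k$. This holds if the generators of $J$, viewed as linear forms on the cone ${\rm Spec}\bigoplus_kI^k/\mathfrak mI^k$, have no common zero except the vertex. A reduction of $\mathfrak m$ has the same Samuel multiplicity as $\mathfrak m$.

\begin{proposition}\label{prp:mult}
For $\Gamma\prec\Delta$, the integer $e(\Delta,\Gamma)$ is the multiplicity of $\overline{T_\Delta}$ along $T_\Gamma$.
\end{proposition}

\begin{proof}
We may assume $\Gamma\ne\Delta$. Set $W:=Y_\Delta\times V^*$ and $A':=(A\cap\Delta)\setminus\Gamma$. Since $\Gamma$ is a face, the ideal of $Y_\Gamma\times V^*$ in $W$ is $I=(x_a\mid a\in A')$. Choose a splitting $L_\Delta\simeq L_\Gamma\oplus(L_\Delta/L_\Gamma)$ and write $\mu_\Delta=(\mu',\mu'')$. Then
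\[
\mu'\equiv\mu_\Gamma\pmod I,\qquad\mu''=\sum_{a\in A'}x_a\xi_a[a],
\]
where $[a]$ is the class of $a$ in $L_\Delta/L_\Gamma$. As $\mu_\Gamma$ is a submersion on $O_\Gamma\times V^*$, the local ring $R$ of $W$ along $\Lambda_\Gamma$ has maximal ideal $I+(\mu')$. It suffices to show that $(\mu'')$ is a reduction of $I$ at one point of $\Lambda_\Gamma$. Indeed, $(\mu_\Delta)$ is then a reduction of the maximal ideal of $R$. So $e(\Delta,\Gamma)$ is the multiplicity of $W$ at a general point of $\Lambda_\Gamma$, which is that of $\overline{T_\Delta}$ along $T_\Gamma$.

Fix $p\in O_\Gamma$, and let $N\subset\CC^{A'}$ be the fiber at $p$ of the normal cone of $Y_\Gamma$ in $Y_\Delta$. The coordinates $(\xi_a)_{a\in A'}$ are unconstrained on the fiber of $\Lambda_\Gamma$ over $p$. We show that for a general choice of them the equation
\begin{equation}\label{eq:cone}
\sum_{a\in A'}y_a\xi_a[a]=0
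\end{equation}
has no solution $y\in N\setminus\{0\}$.

For $\emptyset\ne S\subset A'$, let $N_S$ be the set of points of $N$ with support exactly $S$, and suppose that it is not empty. Let $\rho$ be the rank of $\{[a]\mid a\in S\}$. The vectors $v\in\ZZ^S$ such that $\sum v_aa$ lies in the group generated by $A\cap\Gamma$ form a lattice of rank $\sharp S-\rho$. Each non-zero such $v$, with positive and negative parts $v_\pm$, gives an equation $x^{v_+}=g\,x^{v_-}$ on $Y_\Delta$ near $p$. Here $g$ is a Laurent monomial in the $x_a$, $a\in A\cap\Gamma$. The monomials $x^{v_\pm}$ have equal degrees, since otherwise the one of lower degree would vanish on $N$. Thus $y^v=g(p)$ on $N_S$, and $\dim N_S\le\rho$.

The projectivization of $N_S$ therefore has dimension less than $\rho$. For each of its points, \eqref{eq:cone} imposes $\rho$ independent linear conditions on $\xi$. Hence for general $\xi$ there is no solution in any $N_S$.
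\end{proof}

Let $\Xi_\Delta\subset\ZZ^{n+1}$ be the group generated by $A\cap\Delta$, and set $i(\Delta,\Gamma):=[\Xi_\Delta\cap L_\Gamma:\Xi_\Gamma]$. Let $\Sigma$ be the semigroup generated by the image of $A\cap\Delta$ in the lattice $\Xi_\Delta/(\Xi_\Delta\cap L_\Gamma)$. Let $u(\Delta,\Gamma)$ be the normalized volume of ${\rm conv}(\Sigma)\setminus{\rm conv}(\Sigma\setminus\{0\})$ with respect to this lattice. By \cite[Chapter 5, Theorem 3.16]{GKZ}, the multiplicity of $\overline{T_\Delta}$ along $T_\Gamma$ is $i(\Delta,\Gamma)\,u(\Delta,\Gamma)$.

\begin{corollary}[{\cite[Section 4.3]{MT}}]
We have $\Eu(P)=1$, and for every proper face $\Gamma$ of $P$,
\begin{equation}
\Eu(\Gamma)=\sum_{\Gamma\precneqq\Delta\prec P}(-1)^{\dim\Delta-\dim\Gamma-1}\,i(\Delta,\Gamma)\,u(\Delta,\Gamma)\Eu(\Delta).
\end{equation}
\end{corollary}

\begin{proof}
Compare the coefficients of $[\Lambda_\Gamma]$ in \eqref{eq:cycle} and use Proposition \ref{prp:mult}.
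\end{proof}

\begin{example}
For $A=\{0,2,3\}\subset\ZZ$, the curve $X_A\subset\PP^2$ is a cubic with a cusp at the orbit of the vertex $0$. Hence $Z_P=[\Lambda_P]+2[\Lambda_{\{0\}}]+[\Lambda_{\{3\}}]$, and the Euler obstructions at the two vertices are $2$ and $1$. The class of $C_{X_A}$ is
\[
3h(h+\check h)^2-(2+1)\,h^2(h+\check h)=3h^2\check h+3h\check h^2.
\]
Thus $X_A^*$ is a curve of degree $3$, in agreement with Pl\"ucker's formula.
\end{example}

\end{document}
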